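\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\val}{\operatorname{val}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Smallest Topological Spaces with a Prescribed Number of Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many points a topological space needs in order to have exactly $k$ open sets, or equivalently, how many elements a poset needs in order to have exactly $k$ antichains.
We prove that $\log k+(\frac12+o(1))\frac{(\log\log k)^2}{\log\log\log k}$ points suffice for every $k$, and that this many are needed for almost all $k$.
The best earlier upper bound known to us is $\frac43\log k+2$.
For topologies on $n$ points, we prove that the first size that does not occur and the number of sizes that do occur are both $2^{\,n-(1/2+o(1))(\log n)^2/\log\log n}$.
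Our spaces can be constructed in time polynomial in $\log k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{finite topology} is a family of subsets of a finite set that contains the empty set and the whole set and is closed under union and intersection.
In 1937, Alexandroff~\cite{Ale37} and Birkhoff~\cite{Bir37} showed that finite topologies, partial orders and distributive lattices are essentially the same objects.
The \emph{size} of a topology is its number of open sets. It is also the number of antichains of the corresponding poset, and the number of elements of the corresponding lattice.

A topology on $n$ points has size between $2$ and $2^n$, but not every value occurs.
Sharp~\cite{Sha68} and Stephen~\cite{Ste68} showed that no size lies strictly between $\frac34 2^n$ and $2^n$.
Stanley~\cite{Sta71} classified the topologies of size at least $\frac{7}{16}2^n$, and Ern\'e and Stege~\cite{ES91} tabulated the sizes for small $n$.

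\textbf{Prescribing the size.}
Three quantities describe which sizes can be obtained:
\begin{itemize}
\item $m(k)$, the least number of points of a topology of size $k$;
\item $f(n)$, the least integer $k\ge2$ that is not the size of a topology on $n$ points;
\item $s(n)$, the number of distinct sizes of topologies on $n$ points.
\end{itemize}
All logarithms in this paper are binary, so clearly $m(k)\ge\log k$.
Ragnarsson and Tenner~\cite{RT10} proved that $m(k)\le\frac43\lfloor\log k\rfloor+2$, and deduced that $f(n)$ grows exponentially.
This places $\limsup m(k)/\log k$ between $1$ and $\frac43$, and the growth rate of $f(n)$ between $2^{3/4}$ and $2$.
To our knowledge, neither constant had been determined.
Chan and Pak~\cite{CP24} discuss inverse problems of this kind for many other counting functions.

\textbf{Our results.}
We determine both constants, together with the second-order terms. Write
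\[
\psi(x)=\frac{(\log x)^2}{2\log\log x}.
\]
We prove that $m(k)\le\log k+(1+o(1))\psi(\log k)$ for all $k$, and that this is tight for almost all~$k$.\footnote{That is, for every $\varepsilon>0$, the integers $k$ with $m(k)<\log k+(1-\varepsilon)\psi(\log k)$ have natural density $0$.}
In particular, $m(k)/\log k\to1$.
We also prove that $f(n)$ and $s(n)$ are both $2^{\,n-(1+o(1))\psi(n)}$.
Table~\ref{tab:summary} lists these bounds.

The upper bound uses a poset in which almost all elements form one large antichain, the \emph{pool}.
A few small \emph{modules} are attached to the pool, and the binary digits of $k$ are stored in the pattern of attachment.
A module with about $d$ elements controls more than $2^d$ digits, and each pool element that it uses for storage holds a whole block of digits.
The lower bound shows that any poset of nearly minimum order for a typical $k$ must contain about as many elements outside its pool.

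\textbf{Comparison with prior work.}
The closest work is~\cite{RT10}, which reads $k$ a few bits at a time and pays for a bounded gadget at each step.
The analogous problem for graphs was studied by Erd\H{o}s and Ern\'e~\cite{EE86}.
They showed that every integer between $n+1$ and $2^{n-6n^{5/6}}$ is the number of cliques of an $n$-vertex graph, and that only $O(2^nn^{-2/5})$ integers are.
Antichains are cliques of the incomparability graph, so their second bound applies to $s(n)$.
Their first bound does not transfer, because it allows arbitrary graphs.

The obstacle is transitivity.
In a graph, mutually exclusive vertices can be given unrelated neighborhoods.
In a poset, mutually exclusive elements form a chain, and the sets lying below them are nested.
We get around this by placing modules alternately above and below the pool, and by fixing digits from the least significant end, so that unwanted antichains disturb only digits that are not yet fixed.
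Two of our ingredients are classical.
Handling a number in long blocks of digits with shared machinery goes back to Brauer's addition chains~\cite{Bra39}, and our addresses are a weighted form of Berger's code~\cite{Ber61}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Quantity} & \textbf{Earlier bound} & \textbf{New bound} & \textbf{Theorem}\\
\hline
$m(k)$, all $k$ & $\le\frac43\log k+2$ \cite{RT10} & $\le\log k+(1+o(1))\psi(\log k)$ & \ref{thm:upper}\\
\hline
$m(k)$, almost all $k$ & $\ge\log k+\Omega(\log\log k)$, from \cite{EE86} & $\ge\log k+(1-o(1))\psi(\log k)$ & \ref{thm:lower}\\
\hline
$f(n)$ & $\ge2^{3n/4-O(1)}$ \cite{RT10} & $=2^{\,n-(1+o(1))\psi(n)}$ & \ref{thm:range}\\
\hline
$s(n)$ & $O(2^nn^{-2/5})$, from \cite{EE86} & $=2^{\,n-(1+o(1))\psi(n)}$ & \ref{thm:range}\\
\hline
\end{tabular}
\caption{Bounds on the sizes of finite topologies. Here $\psi(x)=(\log x)^2/(2\log\log x)$.}
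\label{tab:summary}
\end{table}

\section{Topologies and Posets}\label{sec:model}

\textbf{Antichains.}
An \emph{antichain} of a finite poset $P$ is a set of pairwise incomparable elements, possibly empty.
We write $a(P)$ for the number of antichains.
A \emph{down-set} is a set that contains everything below each of its elements.
Taking maximal elements is a bijection from down-sets to antichains.
We write $[j]=\{1,\dots,j\}$, with $[0]=\emptyset$.

\textbf{From topologies to posets.}
The down-sets of a poset form a topology.
Conversely, given a finite topology, identify points that lie in the same open sets, and put $x\le y$ when every open set containing $y$ contains $x$.
The open sets are then exactly the down-sets.
Hence $m(k)$ is the least order of a poset $P$ with $a(P)=k$.
Duplicating a point does not change the size of a topology, so an integer $k\ge2$ is the size of a topology on $n$ points if and only if $m(k)\le n$.

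\textbf{Ordinal sums.}
The \emph{ordinal sum} of a sequence of posets is their disjoint union, with every element of an earlier poset placed below every element of a later one.
Each nonempty antichain of an ordinal sum lies in a single summand.

\textbf{Pools and cores.}
Suppose that an antichain of $P$ with $w$ elements has been designated as the \emph{pool}.
The remaining elements form the \emph{core}.
For a core element $x$, let $N(x)$ be the set of pool elements comparable with $x$, and call $|N(x)|$ the \emph{degree} of $x$.
For a set $T$ of core elements, let $N(T)=\bigcup_{x\in T}N(x)$. We say that $T$ \emph{covers} the elements of $N(T)$.
An antichain of $P$ consists of an antichain $T$ of the core and any set of pool elements that $T$ does not cover. Therefore
\begin{equation}\label{eq:count}
a(P)=\sum_{T\text{ an antichain of the core}}2^{\,w-|N(T)|}.
\end{equation}

\section{Key Lemmas}\label{sec:key}

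Two lemmas yield all of the theorems.
The first shows that the leading digits of $a(P)$ have a short description whenever $P$ is too small.
The second constructs a poset with any given number of antichains.
Throughout, $\ell=\lfloor\log k\rfloor$ and $L=\log\ell$, so that $\psi(\ell)=L^2/(2\log L)$.

\begin{lemma}\label{lem:counting}
Fix $0<\varepsilon<\frac12$. For all sufficiently large $\ell$, at most $2^{\,\ell-\ell^{\varepsilon}/2}$ integers $k\in[2^\ell,2^{\ell+1})$ satisfy $m(k)\le\ell+(1-2\varepsilon)\psi(\ell)$.
\end{lemma}

\begin{proof}
Let $t=(1-2\varepsilon)\psi(\ell)$, and let $P$ have $n\le\ell+t$ elements and $k\in[2^\ell,2^{\ell+1})$ antichains.
The asymptotic estimates below depend on $\varepsilon$ but are uniform in $P$.

\textbf{The core is small.}
Take a maximal collection of disjoint comparable pairs, and let $\mu$ be their number.
The other $w=n-2\mu$ elements form an antichain, which we take as the pool.
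Since $2^w\le k$, we have $w\le\ell$.
An antichain meets each pair in one of at most three ways, so $2^\ell\le k\le2^n(3/4)^\mu$.
Thus $\mu=O(t)$, and the core has at most $L^2$ elements.

For any $D\ge0$, consider the terms of~\eqref{eq:count} in which $T$ contains an element of degree greater than $D$. Their sum is at most
\begin{equation}\label{eq:tail}
2^{2\mu}\,2^{\,w-D}=2^{\,n-D}.
\end{equation}
Let $n_*\le L^2$ be the number of core elements of degree greater than $L^2$.
The terms avoiding these elements sum to at most $2^{n-n_*}$.
By~\eqref{eq:tail}, $k\le2^{n-n_*}+2^{n-L^2}\le2^{n-n_*+1}$, and so $n_*\le t+1$.

\textbf{Some range of degrees is thinly populated.}
Put $\Lambda=L^{1+\varepsilon}$ and $D_j=\ell^{\varepsilon}\Lambda^j$ for $j\ge-1$.
Let $J$ be the largest index with $D_J\le\ell$.
For $0\le j\le J$, let $n_j$ be the number of core elements with degree in $(D_{j-1},D_j]$.
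Since $D_{-1}>L^2$, we have $\sum_jn_j\le t+1$.
The numbers $\log D_0,\dots,\log D_J$ form an arithmetic progression from $\varepsilon L$ to $L-O(\log L)$, with difference $(1+\varepsilon)\log L$. Hence
\[
\sum_{j=1}^J\log D_j=(1+o(1))\,\frac{(1-\varepsilon)L}{(1+\varepsilon)\log L}\cdot\frac{(1+\varepsilon)L}{2}=(1-\varepsilon+o(1))\,\psi(\ell).
\]
At most $L^{1-\varepsilon/2}$ indices $j$ have $n_{j-1}>L^{1+\varepsilon/2}$, and they contribute at most $L^{2-\varepsilon/2}=o(\psi(\ell))$ to this sum.
If all other $j\in[J]$ had $n_j>(1-\varepsilon)\log D_j$, then $\sum_jn_j\ge((1-\varepsilon)^2-o(1))\psi(\ell)>t+1$, a contradiction.
So some $j\in[J]$ satisfies
\[
n_j\le(1-\varepsilon)\log D_j\qquad\text{and}\qquad n_{j-1}\le L^{1+\varepsilon/2}.
\]
Fix such a $j$ and write $D=D_j$, so that $\ell^\varepsilon\le D\le\ell$.
Call a core element \emph{light} if its degree is at most $D_{j-1}$, \emph{medium} if its degree is in $(D_{j-1},D]$, and \emph{heavy} otherwise.
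The total degree $E$ of the light elements satisfies
\[
E\le n_{j-1}\frac{D}{\Lambda}+L^2\frac{D}{\Lambda^2}\le2DL^{-\varepsilon/2}.
\]

\textbf{The leading digits have a short description.}
Let $k'$ be the sum of the terms of~\eqref{eq:count} in which $T$ has no heavy element.
The \emph{type} of a pool element is the set of light and medium elements comparable with it.
The number $k'$ is determined by the poset on the light and medium elements, together with the multiset of types.
We specify these with $o(D)$ bits.

The poset, with its division into light and medium elements, takes $O(L^4)=o(D)$ bits.
Put $h=\lfloor\varepsilon\log D/(8\log L)\rfloor$.
The number of types with at most $h$ light members is at most
\[
(L^2+1)^h\,2^{n_j}\le D^{\varepsilon/2}D^{1-\varepsilon}=D^{1-\varepsilon/2}.
\]
Recording the multiplicity of each such type takes at most $(L+1)D^{1-\varepsilon/2}=o(D)$ bits in all.

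At most $E/(h+1)=O(E\log L/\log D)$ pool elements have any other type, and we list them individually.
Each light member of a type takes $O(\log L)$ bits, and the medium members of a type take $n_j\le\log D$ bits together.
The list therefore takes $O(E\log L+L)=o(D)$ bits.

For a given $j$, there are thus $2^{o(D)}$ possible values of $k'$.
By~\eqref{eq:tail}, $k-k'$ is an integer between $0$ and $2^{\,\ell+t-D}$, and $t=o(D)$.
So each $j$ accounts for at most $2^{\,\ell-3D/4}\le2^{\,\ell-3\ell^\varepsilon/4}$ values of $k$.
There are at most $L$ choices of $j$, which proves the lemma.
\end{proof}

For the construction, we take the pool to be $[w]$ and build the core from the following pieces.

\begin{definition}[Module]
Let $0\le\alpha\le\beta\le w$ be integers.
A \emph{module with window $(\alpha,\beta)$} is a poset $Q$ together with a set $N(x)$ for each $x\in Q$, such that $[\alpha]\subseteq N(x)\subseteq[\beta]$, and $N(x)\subseteq N(y)$ whenever $x<y$.
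Its \emph{value} is
\[
\val(Q)=\sum_{T\neq\emptyset\text{ an antichain of }Q}2^{\,w-|N(T)|}.
\]
\end{definition}

Modules with suitable windows can be combined so that their values add (Section~\ref{sec:stacking}).
We choose the modules in three steps, which fix the binary digits of the total from low to high:
\begin{itemize}
\item Step~1 fixes the lowest $o(\psi(\ell))$ digits with one module (Section~\ref{sec:ends}).
\item Step~2 fixes nearly all remaining digits with about $L/\log L$ modules (Section~\ref{sec:middle}).
\item Step~3 fixes the highest $o(\psi(\ell))$ digits with one module (Section~\ref{sec:ends}).
\end{itemize}

\begin{lemma}\label{lem:construction}
For every $k\in[2^\ell,2^{\ell+1})$ there is a poset with exactly $k$ antichains and at most $\ell+(1+o(1))\psi(\ell)$ elements, where the $o(1)$ term depends only on $\ell$.
It can be computed in time polynomial in $\ell$.
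\end{lemma}

\begin{proof}
Set
\[
w=\ell-\lceil3L\rceil,\qquad\rho=\left\lfloor\frac{L}{(\log L)^2}\right\rfloor,\qquad K=4\rho,\qquad\lambda=6K(\lfloor\log w\rfloor+1).
\]
Then $\lambda=O(L^2/(\log L)^2)=o(\psi(\ell))$.
We may assume that $\ell$ is large, so that $\rho\ge4$ and $w>6\lambda$; the finitely many other cases are covered by Lemma~\ref{lem:binary}.

Let $R$ be the least positive integer with $6\lambda\rho^R\ge w$. Then $R\le1+L/\log\rho$.
Put $b_{-1}=0$, $b_i=6\lambda\rho^i$ for $0\le i<R$, and $b_R=w$.
For $1\le i\le R$ we have $b_{i-1}\ge6\lambda$, $b_{i-2}\le b_{i-1}/4$, and $b_{i-1}\le b_i\le\rho b_{i-1}$. It follows that
\begin{equation}\label{eq:overlap}
b_i-b_{i-2}\ge2\lambda\qquad\text{and}\qquad b_{i-2}+3\lambda+\frac{b_i}{K}\le\left(\frac14+\frac12+\frac14\right)b_{i-1}=b_{i-1}.
\end{equation}

We use a module $Q_{\rm high}$ with window $(b_0,b_0)$, modules $Q_i$ with windows $(b_{i-2},b_i)$ for $1\le i\le R$, and a module $Q_{\rm low}$ with window $(w,w)$.
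In each of the sequences
\[
Q_{\rm high},Q_2,Q_4,\dots,Q_{\rm low}\qquad\text{and}\qquad Q_1,Q_3,Q_5,\dots,
\]
every window ends no later than the next one begins.
By Lemma~\ref{lem:stacking}, these modules and the pool form a poset whose number of antichains is
\[
C=2^w+\val(Q_{\rm low})+\sum_{i=1}^R\val(Q_i)+\val(Q_{\rm high}).
\]
Initially $Q_{\rm low}$ and $Q_{\rm high}$ are empty, and each $Q_i$ is the default module of Lemma~\ref{lem:digits} for its window.
We now change the modules until $C=k$.

\textbf{Step 1.}
By Lemma~\ref{lem:binary}, choose $Q_{\rm low}$ with value in $[0,2^\lambda)$ so that $C\equiv k\pmod{2^\lambda}$.
This module has at most $2\lambda$ elements.

\textbf{Step 2.}
Treat $i=R,R-1,\dots,1$ in turn.
When $i$ is reached, $Q_i$ is still the default module and $C\equiv k\pmod{2^{\,w-b_i+\lambda}}$. For $i=R$, this congruence is the outcome of Step~1.
Apply Lemma~\ref{lem:digits} with $y=k-C$ and $u=w-b_{i-1}+\lambda$. Its hypotheses hold by~\eqref{eq:overlap}.
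It gives a replacement for $Q_i$ after which $C\equiv k\pmod{2^{\,w-b_{i-1}+\lambda}}$, as required for the next value of $i$.

\textbf{Step 3.}
Now $2^{w-b_0}$ divides $k-C$.
By Lemma~\ref{lem:digits}, each $Q_i$ has at most $2L$ elements, so its value is at most $\ell^2\,2^w$. Hence
\[
C\le2^w+2^\lambda+R\ell^2\,2^w\le\ell^3\,2^w\le2^\ell\le k.
\]
So $k-C=j\,2^{w-b_0}$ for an integer $j$ with $0\le j<2^{\lceil3L\rceil+6\lambda+1}$.
Lemma~\ref{lem:binary} gives a module $Q_{\rm high}$ with this value and with $O(L+\lambda)$ elements.
After this change, $C=k$.

It remains to count elements.
The pool has at most $\ell$, and $Q_{\rm low}$ and $Q_{\rm high}$ have $o(\psi(\ell))$.
Since $\log b_i\le i\log\rho+O(\log L)$ and $\log\rho=(1-o(1))\log L$, Lemma~\ref{lem:digits} gives
\[
\sum_{i=1}^R|Q_i|\le\frac{R(R+1)}{2}\log\rho+R\cdot O(K+\log L)\le(1+o(1))\frac{L^2}{2\log L}.
\]

Each $Q_i$ has at most $\ell^2$ antichains, so its value can be computed in polynomial time.
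The proof of Lemma~\ref{lem:digits} makes at most $w$ choices per module, each of which is read off from the current value.
The whole construction therefore takes polynomial time.
\end{proof}

\section{Module Construction}\label{sec:modules}

This section proves the lemmas used in Lemma~\ref{lem:construction}.
Section~\ref{sec:stacking} joins modules into one poset.
Sections~\ref{sec:dials} and~\ref{sec:addresses} describe the two parts of the main module, and Sections~\ref{sec:ends} and~\ref{sec:middle} build the modules for the three steps.

\subsection{Stacking}\label{sec:stacking}

A \emph{stack} is a sequence of modules whose windows $(\alpha_1,\beta_1),(\alpha_2,\beta_2),\dots$ satisfy $\beta_i\le\alpha_{i+1}$ for all~$i$.
The module of Section~\ref{sec:middle} controls most, but not all, of the digits that correspond to its window, so a single stack leaves gaps.
A pool can carry two stacks, one on each side, and each stack then covers the gaps of the other.

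\begin{lemma}\label{lem:stacking}
For any two stacks on the pool $[w]$, there is a poset on the pool and the elements of the modules with exactly $2^w+\sum_Q\val(Q)$ antichains, where $Q$ ranges over the modules of both stacks.
\end{lemma}

\begin{proof}
Let $U$ and $V$ be the ordinal sums of the two stacks.
In each of them, $x<y$ implies $N(x)\subseteq N(y)$.
Within a module this is part of the definition.
If $x$ is in the $i$th module and $y$ is in a later one, say the $j$th, then $N(x)\subseteq[\beta_i]\subseteq[\alpha_j]\subseteq N(y)$.

Define a relation $\prec$ on the disjoint union of $U$, $V$ and $[w]$.
On $U$ it is the given order, and on $V$ it is the reverse of the given order.
For $u\in U$, $v\in V$ and $p\in[w]$, put
\[
v\prec u\ \text{ always},\qquad p\prec u\iff p\in N(u),\qquad v\prec p\iff p\in N(v).
\]
We check transitivity.
If $p\prec u\prec u'$, then $p\in N(u)\subseteq N(u')$, so $p\prec u'$.
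If $v\prec v'\prec p$, then $p\in N(v')\subseteq N(v)$, so $v\prec p$.
Every other chain of two relations lies within $U$, lies within $V$, or leads from $V$ to $U$.
So $\prec$ is a partial order, and the pool is an antichain.

Elements of different modules are comparable, so every nonempty antichain of the core lies in a single module.
Reversing a module does not change its antichains.
The claim now follows from~\eqref{eq:count}.
\end{proof}

\subsection{Dials}\label{sec:dials}

A \emph{dial} is a small poset with many down-sets whose antichain counts form an arithmetic progression.
It allows one pool element to store $K$ digits.

\begin{lemma}\label{lem:dial}
For every $K\ge1$ there are a poset $G$ with $4K$ elements, an integer $c$, and down-sets $I_v$ of $G$ for $0\le v<2^K$, such that $a(I_v)=c+2^{K-1}v$.
\end{lemma}

\begin{proof}
The minimal elements of $G$ are $g_1,\dots,g_{2K}$.
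The maximal elements are $t_{j,\delta}$ for $j\in[K]$ and $\delta\in\{0,1\}$, and $t_{j,\delta}$ lies above exactly $g_1,\dots,g_{2j-\delta}$.
Write $v=\sum_{j=1}^K\delta_j2^{K-j}$ in binary.
Let $I_v$ consist of all minimal elements and the elements $t_{j,\delta_j}$ for $j\in[K]$.

There are $2^{2K}$ antichains of $I_v$ that contain none of the $t_{j,\delta_j}$.
Consider the antichains in which $j$ is the largest index such that $t_{j,\delta_j}$ occurs.
The elements $t_{i,\delta_i}$ with $i<j$ can be included freely, and $2K-2j+\delta_j$ minimal elements remain available.
So there are $2^{j-1}2^{2K-2j+\delta_j}=(1+\delta_j)2^{2K-j-1}$ such antichains.
Summing over $j$ gives $a(I_v)=a(I_0)+2^{K-1}v$.
\end{proof}

\subsection{Addresses}\label{sec:addresses}

An \emph{address} is a set of module elements that selects one block of $K$ digits.
Each element $x$ below will cover $\sigma(x)$ pool elements of its own, so the address determines which power of two appears in~\eqref{eq:count}.

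\begin{lemma}\label{lem:address}
Let $K,d\ge1$ and $1\le M<2^d$ be integers.
There are a set $X$ with $|X|\le d+\log d+1$, integers $\sigma(x)\ge2K$ for $x\in X$, an integer $e$ with $0\le e\le4Kd$, and nonempty sets $A_0,\dots,A_{M-1}\subseteq X$, none contained in another, such that
\[
\sum_{x\in X}\sigma(x)\le6Kd+KM\qquad\text{and}\qquad\sum_{x\in X\setminus A_z}\sigma(x)=e+Kz\quad\text{for }0\le z<M.
\]
\end{lemma}

\begin{proof}
For $0\le i<d$, define $c_i=\min(2^i,\,M-\sum_{j<i}c_j)$.
These nonnegative integers sum to $M$, and each is at most one more than the sum of its predecessors.
So every integer from $0$ to $M$ is the sum of some of them.

Let $g=\lfloor\log d\rfloor+1$, so that $d<2^g\le2d$, and let $X=\{x_0,\dots,x_{d-1},y_0,\dots,y_{g-1}\}$.
Assign weights $\omega(x_i)=1$ and $\omega(y_h)=2^h$, and set
\[
\sigma(x_i)=2K\omega(x_i)+Kc_i,\qquad\sigma(y_h)=2K\omega(y_h).
\]
The total weight is $d+2^g-1<3d$, which gives the bound on $\sum\sigma(x)$.

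For each $z$, choose $S\subseteq\{0,\dots,d-1\}$ with $\sum_{i\notin S}c_i=z$.
Let $A_z$ consist of the $x_i$ with $i\in S$, and the $y_h$ for which bit $h$ of $d-|S|$ is $1$.
Every $A_z$ has weight exactly $d$.
Hence $\sum_{x\notin A_z}\sigma(x)=e+Kz$ with $e=2K(2^g-1)$.
In particular, the sets $A_z$ are distinct.
They have the same positive weight, and every element has positive weight, so none is empty and none contains another.
\end{proof}

\subsection{Steps 1 and 3: the lowest and highest digits}\label{sec:ends}

These steps fix so few digits that two elements per digit are affordable.
We use the elementary doubling construction, as in~\cite{RT10}.

\begin{lemma}\label{lem:binary}
For every $j\ge0$ there is a poset with exactly $j+1$ antichains and at most $2\log(j+1)$ elements.
For every $0\le\beta\le w$, it can be made into a module with window $(\beta,\beta)$ and value $j\,2^{w-\beta}$.
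\end{lemma}

\begin{proof}
The empty poset has one antichain.
Adding an isolated element doubles the number of antichains, and adding a greatest element increases it by one.
Following the binary expansion of $j+1$ therefore uses at most $2\lfloor\log(j+1)\rfloor$ elements.
To obtain the module, put $N(x)=[\beta]$ for all $x$.
\end{proof}

\subsection{Step 2: the middle digits}\label{sec:middle}

The main module consists of a set of address elements and a single dial.
For each address, one pool element stores a setting of the dial.

\begin{lemma}\label{lem:digits}
Let $K\ge1$ and $\lambda=6K(\lfloor\log w\rfloor+1)$, and let $(\alpha,\beta)$ be a window with $\beta-\alpha\ge2\lambda$.
There is a \emph{default module} $Q^0$ with this window and at most $\log\beta+\log\log(2\beta)+4K+2$ elements that has the following property.
Let $y$ be an integer divisible by $2^{\,w-\beta+\lambda}$, and let $u$ be an integer with
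\[
0\le u\le w-\alpha-2\lambda-\beta/K.
\]
Then some module $Q$ with the same window and the same underlying poset satisfies
\[
\val(Q)\equiv\val(Q^0)+y\pmod{2^u}.
\]
\end{lemma}

\begin{proof}
Put $d=\lfloor\log\beta\rfloor+1$ and $M=\lfloor(\beta-\alpha-\lambda)/(K+1)\rfloor$.
Then $1\le M<2^d$ and $6Kd\le\lambda$.
Take $X,\sigma,e,A_z$ from Lemma~\ref{lem:address} and $G,c,I_v$ from Lemma~\ref{lem:dial}.
The underlying poset is the disjoint union of $G$ and $X$, where the elements of $X$ are isolated.
It has the stated number of elements.

\textbf{The attachments.}
Since $\sum_x\sigma(x)+M\le\lambda+(K+1)M\le\beta-\alpha$, we can choose inside $[\beta]\setminus[\alpha]$ pairwise disjoint sets $B_x$ of size $\sigma(x)$ for $x\in X$, and $M$ further elements $s_0,\dots,s_{M-1}$.
Let $Z$ be the rest of $[\beta]$, so that $[\alpha]\subseteq Z$.
Given \emph{settings} $v_0,\dots,v_{M-1}\in\{0,\dots,2^K-1\}$, define
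\begin{align*}
N(x)&=Z\cup B_x\cup\{s_z:x\notin A_z\}&&\text{for }x\in X,\\
N(x)&=Z\cup\{s_z:x\notin I_{v_z}\}&&\text{for }x\in G.
\end{align*}
Each $I_v$ is a down-set, so $N$ is monotone on $G$.
Thus every choice of settings gives a module with window $(\alpha,\beta)$.
The default module has all settings equal to $0$.

\textbf{The effect of one setting.}
Fix $z$ and all settings other than $v_z$.
For a nonempty antichain $T$, let $F(T)$ be the number of pool elements other than $s_z$ that $T$ does not cover.
This number does not depend on $v_z$.
The term of $T$ in the value is $2^{F(T)}$ if $T$ covers $s_z$, and is twice that otherwise.
Moreover, $T$ fails to cover $s_z$ exactly when $T\cap X\subseteq A_z$ and $T\cap G\subseteq I_{v_z}$.
So the value is a quantity independent of $v_z$ plus
\begin{equation}\label{eq:extra}
\sum_{\substack{T\neq\emptyset\text{ an antichain}\\ T\cap X\subseteq A_z,\ T\cap G\subseteq I_{v_z}}}2^{F(T)}.
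\end{equation}

Suppose first that $T\cap X=A_z$. There are $a(I_{v_z})$ such terms.
Each such $T$ covers $Z$, and it covers every $s_{z'}$ with $z'\neq z$, because $A_z\not\subseteq A_{z'}$.
Apart from $s_z$, it leaves uncovered exactly the elements outside $[\beta]$ and the sets $B_x$ with $x\notin A_z$.
Hence $F(T)=F_z$, where
\[
F_z=w-\beta+e+Kz.
\]
Suppose instead that $T\cap X$ is a proper subset of $A_z$.
Then $T$ leaves all of those elements uncovered, and also a set $B_x$ with $x\in A_z$.
Hence $F(T)\ge F_z+2K$.
It follows that~\eqref{eq:extra} is congruent to $2^{F_z}(c+2^{K-1}v_z)$ modulo $2^{F_z+2K}$.

Put $p=w-\beta+e+K-1$.
We have shown that, whatever the other settings are,
\begin{equation}\label{eq:turn}
\text{changing $v_z$ from $0$ to $v$ changes the value by }2^{\,p+Kz}\,v\pmod{2^{\,p+K(z+1)}}.
\end{equation}

\textbf{Choosing the settings.}
Start from the default module and choose $v_0,v_1,\dots,v_{M-1}$ in this order.
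We maintain that just before $v_z$ is chosen, the value is congruent to $\val(Q^0)+y$ modulo $2^{\,p+Kz}$.
This holds for $z=0$, because $p\le w-\beta+5Kd\le w-\beta+\lambda$ and so $2^p$ divides $y$.
By~\eqref{eq:turn}, one of the $2^K$ choices of $v_z$ extends the congruence to the modulus $2^{\,p+K(z+1)}$.
At the end, the congruence holds modulo $2^{\,p+KM}$.

Finally, $p\ge w-\beta$, $(K+1)M\ge\beta-\alpha-\lambda-K$, $K\le\lambda$ and $M\le\beta/K$. Therefore
\[
p+KM\ge w-\alpha-\lambda-K-M\ge w-\alpha-2\lambda-\beta/K\ge u.\qedhere
\]
\end{proof}

\section{Topologies with $k$ Open Sets}\label{sec:k}

Taking the down-sets of the poset in Lemma~\ref{lem:construction} as open sets gives the upper bound.

\begin{theorem}\label{thm:upper}
For every $k\ge2$ there is a topology with exactly $k$ open sets on at most
\[
\log k+\left(\frac12+o(1)\right)\frac{(\log\log k)^2}{\log\log\log k}
\]
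points, where the estimate is as $k\to\infty$.
Its underlying poset can be computed in time polynomial in $\log k$.
In particular, $m(k)/\log k\to1$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:construction}, noting that $\ell\le\log k$ and $\psi(\ell)=(1+o(1))\psi(\log k)$.
For the last claim, use also $m(k)\ge\log k$.
\end{proof}

Lemma~\ref{lem:counting} shows that the second-order term cannot be improved.

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ and almost all $k$, every topology with exactly $k$ open sets has at least $\log k+(1-\varepsilon)\psi(\log k)$ points.
\end{theorem}

\begin{proof}
We may assume $\varepsilon<1$.
For large $k$, we have $\log k+(1-\varepsilon)\psi(\log k)\le\ell+(1-\frac23\varepsilon)\psi(\ell)$.
By Lemma~\ref{lem:counting} with parameter $\varepsilon/3$, the fraction of exceptions in $[2^\ell,2^{\ell+1})$ tends to $0$ as $\ell\to\infty$.
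So the exceptions have natural density $0$.
\end{proof}

\section{Topologies on $n$ Points}\label{sec:n}

We now fix the number of points.
To the precision of the next theorem, the unbroken initial run of sizes is as large as the set of all sizes.

\begin{theorem}\label{thm:range}
Both $f(n)$ and $s(n)$ equal $2^{\,n-(1/2+o(1))(\log n)^2/\log\log n}$.
\end{theorem}

\begin{proof}
By definition, $f(n)-2\le s(n)$.
It therefore suffices to bound $f(n)$ from below and $s(n)$ from above.
Fix $0<\varepsilon<\frac13$ and let $n$ be large.

Let $2\le k\le2^{\,n-(1+\varepsilon)\psi(n)}$.
If $k$ exceeds a constant depending on $\varepsilon$, then Theorem~\ref{thm:upper} gives $m(k)\le\log k+(1+\varepsilon)\psi(\log k)\le n$, since $\psi$ is eventually increasing.
For smaller $k$, we have $m(k)\le n$ because $n$ is large.
Hence $f(n)>2^{\,n-(1+\varepsilon)\psi(n)}$.

Now let $k$ be the size of a topology on $n$ points, and let $\ell=\lfloor\log k\rfloor\le n$.
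At most $2^{\,n-(1-3\varepsilon)\psi(n)+1}$ such $k$ have $\ell<n-(1-3\varepsilon)\psi(n)$.
For the others, $\ell\ge n/2$ and $\psi(\ell)=(1+o(1))\psi(n)$, so $m(k)\le n\le\ell+(1-2\varepsilon)\psi(\ell)$.
By Lemma~\ref{lem:counting}, there are at most $n\,2^{\,n-(n/2)^\varepsilon/2}$ of these.
Hence $s(n)\le2^{\,n-(1-3\varepsilon)\psi(n)+2}$.
As $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that one point per binary digit of $k$ is asymptotically enough for a topology with $k$ open sets, and we have found the order and the constant of the excess for almost all $k$.
By Birkhoff's theorem, the same bounds hold for the least length of a distributive lattice with $k$ elements.

The stacks in our construction make the posets tall.
It is natural to ask whether posets of bounded height can achieve the same excess.
For height two, this concerns the number of independent sets of a bipartite graph, which can be any positive integer~\cite{Lin89}.

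Our lower bound is a counting argument, and it does not exhibit any particular hard $k$.
We leave open the problem of finding an explicit sequence of integers with $m(k)-\log k=\Omega(\psi(\log k))$.

\end{document}
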